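\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Tuning the scattering length independently of the short-range potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two laser schemes that fix the scattering length of an ultracold pair at a prescribed value, whatever the interaction at short range. That interaction may be unknown, resonant, or inelastic with any number of exit channels. The light couples the pair to long-range molecular levels, and spontaneous emission is included. The first scheme confines the complex scattering length to a disk that touches the real axis at the target. We find the smallest possible diameter at each total intensity, for any finite number of coupled partial waves and spin channels. For one channel two lasers suffice, and the diameter is inversely proportional to the intensity. In the second scheme the wave function vanishes identically at short range, at finite intensity, and the scattering length takes exactly any chosen value in the lower half-plane. This needs two lines that obey a sign condition, or three generic lines. Earlier optical tuning of triplet Cs$_2$ relied on a fitted inner potential. Here the inner potential does not enter the laser settings.
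\end{abstract}
\maketitle

A stable Bose-Einstein condensate needs a scattering length with a positive real part and a small imaginary part. Both parts are very sensitive to the interaction at short distances. They can be changed by magnetic fields \cite{chin}, which led to the condensation of cesium \cite{weber}, and by light \cite{fedichev,bohn,theis}. Kokoouline, Vala and Kosloff \cite{kvk} showed numerically that a laser can move the triplet scattering length of $^{133}$Cs$_2$ from $-350$ to $+300$ Bohr. They also found the short-range population, which causes fast spin relaxation \cite{soding}, to drop by a factor of at least 30. Their inner potential had to be fitted to a photoassociation spectrum, and spontaneous emission was left out of the coupled equations. Later work reduced the losses by using narrow lines \cite{ciurylo,nicholson}, light shifts of magnetic resonances \cite{bauer,clark}, dark states \cite{wu}, Rydberg molecules \cite{sandor,thomas} and modulated fields \cite{floquet}. All these methods shift the scattering length from a background value set by the inner potential. A resonance can also suppress an inelastic background by interference \cite{hutson}. The work closest to ours is that of Jie, Zhang and Zhang \cite{jie}, who use two bound states to suppress the loss into an outgoing channel while tuning the scattering length, for given potentials. Repulsive barriers induced by fields \cite{shield} weaken the influence of the inner region, through a small but finite transmission.

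In the present work we ask for one laser setting that gives a prescribed scattering length for \emph{every} short-range interaction. First, we construct such a setting and prove that no setting of the same total intensity has a better guarantee. Then we show that a second setting empties the inner region exactly, although the excited levels decay. Finally, we extend the first scheme to the full coupled equations with all vibrational levels, and discuss molecular orientation, laser errors and the cesium isotopes. All results are analytic.

We use units with $\hbar=2\mu=1$, where $\mu$ is the reduced mass, and work at zero collision energy. A radius $R_0$ separates the unknown inner region from the known outer one. For $R\ge R_0$ the ground-state wave function $u(R)$ has $M$ channel components. The potential matrix $U(R)$ is real and symmetric. Beyond an arbitrarily large radius $R_\infty$ it contains only thresholds and centrifugal terms. Channel 1 is the entrance $s$ wave. Any other channel is either open, with wave number $k_m>0$ and outgoing wave $h_m\sim e^{ik_mR}$, or closed. Higher partial waves at the entrance threshold count as closed.

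Laser $j$, with intensity $I_j$ and detuning $\delta_j$, drives one of a finite list of excited levels, of natural width $\gamma_j>0$. The levels lie outside $R_0$, as do those of pure long-range molecules \cite{stwalley,fioretti} and ultralong-range Rydberg molecules \cite{greene}. The product of the transition dipole and the level's wave function is a real $M$-component function $w_j(R)$, supported in $[R_0,R_\infty]$. Let $c_j$ be $\sqrt{I_j}$ times the amplitude of the level. In the rotating wave approximation the equations are the usual ones \cite{bohn,deb},
\begin{equation}
u''-Uu=\sum_jc_jw_j,\qquad z_jc_j=(w_j,u),\qquad
z_j=\frac{\delta_j+i\gamma_j/2}{I_j},
\label{model}
\end{equation}
where $(f,g)=\int_{R_0}^\infty f^Tg\,dR$. An unlit line has $c_j=0$. We write
\[
g_j=\sqrt{\gamma_j/2},\qquad \eta_j={\rm Im}\,z_j=g_j^2/I_j,\qquad I=\sum_jI_j .
\]
Beyond $R_\infty$ the scattering solution has $u_1=R-a$, open components $t_mh_m$, and decaying closed components. This defines the complex scattering length $a$. The two-body loss rate is proportional to $b=-{\rm Im}\,a$.

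The inner region acts only through a boundary condition, which we call the core. A core is any $M$-dimensional linear space of values $(u(R_0),u'(R_0))$ on which the inward flux
\[
J=-{\rm Im}\,[u^\dagger u']_{R_0}
\]
is nonnegative. This covers every inner potential, short-range phase and inner resonance. It also covers reactions and relaxation into any number of exit channels that are decoupled from the retained ones outside $R_0$.

Two identities will be used. If $f''-Uf=s_f$ and $g''-Ug=s_g$, the Wronskian $[f,g]=f^Tg'-f'^Tg$ obeys
\begin{equation}
[f,g]_\infty-[f,g]_{R_0}=(f,s_g)-(s_f,g).
\label{green}
\end{equation}
Taking $f=u^*$ and $g=u$ and using Eq.~(\ref{model}) gives the flux balance
\begin{equation}
b=\sum_j\eta_j|c_j|^2+\sum_mk_m|t_m|^2+J .
\label{flux}
\end{equation}

The first scheme is built on a real wave that never enters the core. Let $Ks$ be the solution of $v''-Uv=s$ with $v(R_0)=v'(R_0)=0$. For real numbers $y_j$ put $v=\sum_jy_jKw_j$. Given a real target $\alpha$, we call $y$ admissible if, beyond $R_\infty$, $v_1=R-\alpha$ and the closed components of $v$ decay. With $M_c$ closed channels these are $M_c+2$ real linear equations. They can be solved for every $\alpha$ as soon as $M_c+2$ of the lines give a nonzero determinant. The open components of $v$ are standing waves ${\rm Re}(\tau_mh_m)$, with $\tau_m$ linear in $y$. Define
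\begin{equation}
\varepsilon_*=\min_{y\ {\rm admissible}}
\left\{\frac{\|y\|^2}{I}+\sum_mk_m|\tau_m|^2\right\},\qquad
\|y\|=\sum_jg_j|y_j| .
\label{estar}
\end{equation}
For a minimizing $y$ we light the lines with $y_j\ne0$, using
\begin{equation}
I_j=I\,\frac{g_j|y_j|}{\|y\|},\qquad \delta_j=I_j\,\frac{(w_j,v)}{y_j}.
\label{setting}
\end{equation}
No property of the core appears in these formulas. Our main result is the following.

\emph{With the setting (\ref{setting}), at any $I>0$ and for every core, the scattering length is finite and lies in the disk}
\begin{equation}
|a-\alpha|^2\le\varepsilon\,b
\label{disk}
\end{equation}
\emph{of diameter $\varepsilon=\varepsilon_*$, which touches the real axis at $\alpha$. Moreover,}
\begin{equation}
|{\rm Re}\,a-\alpha|\le\varepsilon_*/2,\qquad 0\le b\le\varepsilon_*,\qquad J\le\varepsilon_*/4 .
\label{three}
\end{equation}
\emph{The diameter is optimal. There is a lossless core for which no intensities of sum at most $I$, and no detunings, give (\ref{disk}) with $\varepsilon<\varepsilon_*$. If no admissible $y$ exists, there is a core for which (\ref{disk}) fails for every setting and every $\varepsilon$.}

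That unknown boundary conditions sweep out a disk is an idea of Weyl \cite{weyl}. Here the disk is placed at the target and made as small as possible.

To prove the bound we apply Eq.~(\ref{green}) to $v$ and the scattering solution $u$. The Wronskian at $R_0$ vanishes for every core, since $v=v'=0$ there. At infinity the entrance channel contributes $a-\alpha$, an open channel contributes $ik_m\tau_m^*t_m$, and a closed channel contributes nothing. By the choice of $\delta_j$, the right-hand side is
\[
\sum_j\left[c_j(w_j,v)-y_j(w_j,u)\right]
=\sum_jc_jy_j\left(\frac{\delta_j}{I_j}-z_j\right)=-i\sum_j\eta_jy_jc_j .
\]
Therefore
\begin{equation}
a-\alpha=-i\sum_j\eta_jy_jc_j-i\sum_mk_m\tau_m^*t_m .
\label{key}
\end{equation}
The Cauchy-Schwarz inequality and Eq.~(\ref{flux}) now give
\begin{equation}
|a-\alpha|^2\le\varepsilon\,(b-J),\qquad
\varepsilon=\sum_j\eta_jy_j^2+\sum_mk_m|\tau_m|^2 .
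\label{cs}
\end{equation}
For the intensities (\ref{setting}), $\sum_j\eta_jy_j^2=\|y\|^2/I$, so $\varepsilon=\varepsilon_*$. This proves (\ref{disk}) and the first two bounds in (\ref{three}). The third follows from $b^2\le|a-\alpha|^2$, which gives $J\le b-b^2/\varepsilon\le\varepsilon/4$.

We must still show that the scattering solution exists, so that no core produces a pole of $a$. The solutions of Eq.~(\ref{model}) that obey the core condition form a space of dimension at least $M$, because each lit line adds one unknown and one equation. Write $u_1=PR-Q$ at large $R$. Map each solution to the $M$ numbers consisting of $P$, the incoming amplitudes and the growing amplitudes. We need $(1,0,\dots,0)$ to lie in the range of this map.

Let $\beta$ be in its kernel. Equations (\ref{flux}) and (\ref{key}) hold for $\beta$, with left-hand sides $-{\rm Im}(P^*Q)=0$ and $Q-\alpha P=Q$. The first gives $c_j=t_m=J=0$, and the second then gives $Q=0$. Thus $\beta$ is a field-free solution with only decaying components, and $(w_j,\beta)=0$ for all lit lines. In particular, the kernel cannot affect $a$. Since $J$ is a semidefinite form on the core and vanishes on $\beta$, we have $[\beta^*,u]_{R_0}=0$ for every solution $u$ in our space. Equation (\ref{green}) gives $[\beta^*,u]_\infty=0$, which is a linear relation among the growing amplitudes of $u$ alone. A kernel of dimension $r$ yields $r$ independent relations of this kind. The range has dimension at least $M-r$, so it consists of all vectors that obey them. It therefore contains $(1,0,\dots,0)$.

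To prove optimality we construct the least favorable core. For arbitrary real $y$, let $v_1=PR-Q$, and let $G_m$ be the growing amplitudes of $v$. Let $\hat y$ be a minimizer in (\ref{estar}), with open amplitudes $\hat\tau_m$. At the minimum of a finite convex function under affine constraints, some subgradient is a linear combination of the constraint gradients \cite{rock}. Hence there are real numbers $p,q,\nu_m,f_j$ such that, for all $y$,
\begin{equation}
\sum_jf_jy_j=pQ-qP+\sum_{\rm closed}\nu_mG_m-\sum_{\rm open}k_m{\rm Re}(\hat\tau_m^*\tau_m),
\label{lagrange}
\end{equation}
with $|f_j|\le g_j\|\hat y\|/I$ and $\sum_jf_j\hat y_j=\|\hat y\|^2/I$. Setting $y=\hat y$ gives
\begin{equation}
p\alpha-q=\varepsilon_*>0 .
\label{gap}
\end{equation}

Let $\xi$ be the real field-free solution with $\xi_1=pR-q$ and with open components ${\rm Re}(-i\hat\tau_mh_m)$ beyond $R_\infty$. Its closed components are taken to decay, scaled so that their Wronskians with $v_m$ equal $\nu_mG_m$. The right-hand side of (\ref{lagrange}) is then $[\xi,v]_\infty$, which equals $\sum_jy_j(w_j,\xi)$ by Eq.~(\ref{green}). So $(w_j,\xi)=f_j$. As the core we take $u'=Yu$, where $Y$ is any real symmetric matrix with $Y\xi(R_0)=\xi'(R_0)$. If $\xi(R_0)=0$ we take a hard wall. In both cases the core is lossless and $[\xi,u]_{R_0}=0$.

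Now apply any laser setting of total intensity at most $I$ to this core. Equation (\ref{green}) gives
\[
pa-q=\sum_jf_jc_j+\sum_mk_m\hat\tau_m^*t_m .
\]
We have $\sum_jf_j^2/\eta_j=\sum_jI_jf_j^2/g_j^2\le\|\hat y\|^2/I$. The Cauchy-Schwarz inequality and Eq.~(\ref{flux}) therefore yield
\begin{equation}
|pa-q|^2\le\varepsilon_*b .
\label{dual}
\end{equation}
Suppose that (\ref{disk}) also holds. Then $b\neq0$, since otherwise $a=\alpha$ and $pa=q$, against (\ref{gap}). Using (\ref{gap}) once more,
\[
\varepsilon_*b={\rm Im}\left[(pa-q)(a-\alpha)^*\right]\le b\sqrt{\varepsilon_*\varepsilon},
\]
so $\varepsilon\ge\varepsilon_*$.

If no admissible $y$ exists, some combination $pQ-qP+\sum_m\nu_mG_m$ vanishes for all $y$ while $p\alpha\neq q$. The same construction with $f_j=\hat\tau_m=0$ then forces $pa=q$. So $a$ is infinite, or real and different from $\alpha$, and (\ref{disk}) fails. This completes the proof.

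The core just built does not depend on the laser setting. A field designed with full knowledge of that core thus does no better than (\ref{setting}). The argument used only the first of Eqs.~(\ref{model}) and the fact that $b$ is at least the two sums in (\ref{flux}). It therefore also covers dark-state schemes in which further fields couple the levels to each other or to auxiliary discrete levels.

Few lasers are needed. With $M_o$ open channels, fixing the $\tau_m$ leaves a minimization of $\|y\|$ under $M_c+2+2M_o$ linear equations. This linear program has a basic solution, with at most that many nonzero $y_j$. If all inelastic processes occur inside the core, then $M_o=0$. At most $M+1$ lasers are then used, and $\varepsilon_*$ is exactly proportional to $1/I$. The multipliers can also be taken proportional to $1/I$. By (\ref{gap}) and (\ref{dual}), even the weaker demand $|a-\alpha|\le\varepsilon$ then requires $\varepsilon\ge(1-|p|)^2\varepsilon_*$ at large $I$, with $p=O(1/I)$.

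For one ground channel, as in Ref.~\cite{kvk}, everything is explicit. Let $\psi_1$ and $\psi_0$ be the field-free solutions equal to $R$ and to $1$ at large distance. The kernel of $K$ is $\psi_1(R)\psi_0(R')-\psi_0(R)\psi_1(R')$ for $R'<R$. Put
\[
A_j=(w_j,\psi_1),\qquad B_j=(w_j,\psi_0),\qquad V_{jk}=(w_j,Kw_k).
\]
Then $Kw_j=B_jR-A_j$ at large distance, and
\begin{equation}
V_{kj}-V_{jk}=A_kB_j-A_jB_k .
\label{antisym}
\end{equation}
Admissibility means $\sum_jB_jy_j=1$ and $\sum_jA_jy_j=\alpha$. For two lines with $D=V_{21}-V_{12}\neq0$,
\begin{equation}
y_1=\frac{A_2-\alpha B_2}{D},\qquad y_2=\frac{\alpha B_1-A_1}{D},\qquad
\delta_j=I_j\frac{(Vy)_j}{y_j}.
\label{two}
\end{equation}

When $B_j\ne0$ we set $r_j=A_j/B_j$ and $\lambda_j=B_j^2/\gamma_j$. For a background scattering length $a_{bg}$ the usual optical length \cite{ciurylo} of the line is $\ell_j=\lambda_jI_j(a_{bg}-r_j)^2$. Thus $r_j$ is the background value for which line $j$ would be missing from the photoassociation spectrum. In these terms
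\begin{equation}
\varepsilon_*=\frac{1}{2I\,(r_2-r_1)^2}
\left(\frac{|\alpha-r_2|}{\sqrt{\lambda_1}}+\frac{|\alpha-r_1|}{\sqrt{\lambda_2}}\right)^2 .
\label{explicit}
\end{equation}
From a longer list of lines one picks the best pair. A single line is admissible only for $\alpha=r_j$.

These formulas allow a direct comparison with an ordinary optical Feshbach resonance, see Table~\ref{tab}. Solving Eq.~(\ref{model}) for one line gives
\[
\frac1{a-r_1}=\frac1{a_{bg}-r_1}-\frac{B_1^2}{z_1-V_{11}} .
\]
For an inelastic core the imaginary part shows that $b\ge b_{bg}|a-r_1|^2/|a_{bg}-r_1|^2$ at every intensity. The second line removes this floor for all targets. For an elastic core one line obeys the familiar relation $b=|a-a_{bg}|^2/2\ell_1$ \cite{bohn,ciurylo}. When $|a_{bg}|$ is large, as in cesium, this tends to $1/(2\lambda_1I)$. Equation (\ref{explicit}) has exactly this value if $\lambda_1=\lambda_2$ and $r_1<\alpha<r_2$. In that case independence of the inner potential costs no additional light.

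The second scheme removes the remaining dependence on the core. We keep $M=1$. \emph{If $V_{12}V_{21}<0$, then for every complex $a$ with $b>0$ there is a setting of two lasers for which, whatever the core, the scattering length equals $a$ and $u(R_0)=u'(R_0)=0$. Such a solution is impossible with one line, or with two lines if $V_{12}V_{21}\ge0$. Three lines suffice whenever $V_{12}V_{23}V_{31}\neq V_{21}V_{13}V_{32}$.} The effect is a Fano transmission zero \cite{fano} that survives decay. An analogous use of two lossy resonators is known from microwave notch filters \cite{jachowski}.

A solution that vanishes with its derivative at $R_0$ has the form $u=\sum_jc_jKw_j$, with $z_jc_j=(Vc)_j$. If only one $c_j$ is nonzero, then $z_j=V_{jj}$ is real, which contradicts $\gamma_j>0$. For two lines, the asymptotic form $R-a$ requires $c$ to be given by (\ref{two}) with $\alpha$ replaced by $a$, provided $D\ne0$. In any case the equations imply
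\[
\eta_1|c_1|^2=V_{12}\,{\rm Im}(c_1^*c_2),\qquad
\eta_2|c_2|^2=-V_{21}\,{\rm Im}(c_1^*c_2),
\]
so $V_{12}V_{21}<0$ is necessary.

Conversely, assume this sign. Then $D\neq0$, and the $c$ just described has ${\rm Im}(c_1^*c_2)=-b/D\ne0$. All equations are satisfied by
\begin{equation}
I_j=\frac{\gamma_j|c_j|^2}{2b\,\theta_j},\qquad
\delta_j=I_j\,{\rm Re}\frac{(Vc)_j}{c_j},\qquad
\theta_1=1-\theta_2=\frac{V_{12}}{V_{12}-V_{21}},
\label{second}
\end{equation}
and both intensities are positive because $0<\theta_1<1$. This solution obeys every core condition.

It is also the only one, up to a factor. Let $\tilde u$ be another solution for the same core. By Eqs.~(\ref{model}) and (\ref{green}), $[u,\tilde u]_\infty=0$, so subtracting a multiple of $u$ makes $\tilde u$ vanish at large $R$. Equation (\ref{flux}) shows that the difference has no excited amplitude. It is then a field-free solution that vanishes at large $R$, and so it is zero.

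For three lines, write $z_3=V_{33}+1/t$, so that $c_3=t(V_{31}c_1+V_{32}c_2)$. This leaves a two-line problem with
\[
V_{jk}\to V_{jk}+tV_{j3}V_{3k},\qquad A_k\to A_k+tA_3V_{3k},\qquad B_k\to B_k+tB_3V_{3k}.
\]
Substitution shows that Eq.~(\ref{antisym}) is preserved. By the stated inequality the new $V_{12}$ and $V_{21}$ are linearly independent affine functions of $t$. They therefore have opposite signs for some real $t\ne0$, and the two-line result gives $\eta_1,\eta_2>0$ there. Now give $t$ a small negative imaginary part, keeping $a$ fixed. Then $\eta_3>0$, while $\eta_1$ and $\eta_2$ stay positive by continuity. This proves the claim, and uniqueness follows as before.

The sign condition is easy to meet. Suppose that $w_1$ is even and $w_2$ is odd about a common center, and that $U$ is constant where they are nonzero. Reflection turns $K$ into its transpose, so $V_{12}=-V_{21}$. If $D\neq0$, as for the two lowest oscillator states with $U=0$, then $\theta_1=\theta_2=1/2$. For small $b$ the total intensity is then $2\sum_jg_j^2y_j^2/b$. This is at most twice what the first scheme needs for $\varepsilon_*=b$.

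Equation (\ref{model}) is nonperturbative in the light, but it keeps only the addressed levels. Neighboring vibrational levels matter at large detuning \cite{nicholson}, and Ref.~\cite{kvk} included them all. We now include them in the first scheme, for $M=1$ and two lasers that drive two different electronic states. Let $H_j$ be the radial Hamiltonian of state $j$, with a wall at $R_0$. Let $\phi_j$ be a normalized eigenfunction with isolated eigenvalue $E_j$. Let $d_j(R)$ be the bounded real dipole function, cut off at $R_\infty$, so that $w_j=d_j\phi_j$. The coupled equations are
\begin{equation}
u''-Uu=\sum_jd_j\chi_j,\qquad (E_j+\delta_j+i\gamma_j/2-H_j)\chi_j=I_jd_ju .
\label{full}
\end{equation}
\emph{Assume $D\ne0$ and $y_1y_2\ne0$ in (\ref{two}), and divide the intensity as in (\ref{setting}). For all $I$ below some $I_c>0$ there are detunings for which (\ref{disk}) holds for every core, with $\varepsilon=\varepsilon_*[1+O(I)]$. At fixed $\gamma_1/\gamma_2$, neither $I_c$ nor the relative correction depends on the widths.}

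It suffices to find a real solution $(v,\hat\chi_j)$ of (\ref{full}) with $\gamma_j=0$, such that $v=K\sum_jd_j\hat\chi_j$ equals $R-\alpha$ at large $R$. Indeed, since $H_j$ is symmetric, Eq.~(\ref{green}) then gives
\[
a-\alpha=-i\sum_j\eta_j(\hat\chi_j,\chi_j),\qquad b=\sum_j\eta_j(\chi_j^*,\chi_j)+J .
\]
Hence (\ref{cs}) holds with $\varepsilon=\sum_j\eta_j(\hat\chi_j,\hat\chi_j)$. The scattering solution exists because there are three free constants at $R_0$ and two decay conditions. A solution with $P=0$ vanishes, by the same two identities.

To find the real solution, write $\delta_j=I_jx_j$ and $\hat\chi_j=y_j\phi_j+\rho_j$ with $\rho_j\perp\phi_j$. Let $\Pi_j$ project orthogonally to $\phi_j$. The equations for $(\rho,y,x)$ are
\begin{gather*}
\rho_j=I_j(E_j+I_jx_j-H_j)^{-1}\Pi_jd_jv,\\
\sum_j(\psi_0,d_j\hat\chi_j)=1,\qquad \sum_j(\psi_1,d_j\hat\chi_j)=\alpha,\qquad x_jy_j=(w_j,v).
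\end{gather*}
They are real and analytic near $I=0$, because $d_jKd_k$ is a bounded operator and $E_j$ is isolated. At $I=0$ they are solved by $\rho=0$ and Eq.~(\ref{two}). Their derivative with respect to $(\rho,y,x)$ is block triangular there. Its diagonal blocks are the identity, a matrix of determinant $D$, and ${\rm diag}(y_1,y_2)$. The implicit function theorem gives a solution for $I<I_c$, with $(\hat\chi_j,\hat\chi_j)$ changed by $O(I)$. The widths enter only through the ratio $I_1/I_2$, which proves the statement. Since $\varepsilon_*\propto\gamma/I$, sufficiently narrow lines give an arbitrarily small disk.

The dependence of the coupling on molecular orientation needs no separate remedy. For linearly polarized light it adds higher partial waves to the real vectors $w_j$, and Eqs.~(\ref{estar})--(\ref{three}) apply as they stand. Resolved levels of angular momentum 1 of a spinless pair, for example, couple to $s$ and $d$ waves, so three lines are used. Errors in the laser setting are also controlled. Let $\Delta_j=\delta_j-I_j(w_j,v)/y_j$ be the mismatch at the actual intensities. Equation (\ref{key}) gains the term $-\sum_j\Delta_jy_jc_j/I_j$. The same Cauchy-Schwarz step gives (\ref{cs}), for every core, with
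\begin{equation}
\varepsilon=\sum_j\eta_jy_j^2\left(1+\frac{4\Delta_j^2}{\gamma_j^2}\right)+\sum_mk_m|\tau_m|^2 .
\label{errors}
\end{equation}
A mismatch of half a natural width thus at most doubles the diameter.

As an illustration, take two oscillator ground states of frequency $\omega$, size $\sigma=\sqrt{\hbar/\mu\omega}$ and natural width $\gamma$. Center them at $R_1$ and $R_2$, where $U$ is negligible. Absorb the constant dipoles into the coupling energies $W_j$, so that $I_j=W_j^2$. Gaussian integrals give $r_j=R_j$, $B_j^2=2\sqrt\pi\sigma$ and $V_{jk}=B_1^2F(R_j-R_k)$, with
\[
F(x)=\frac x2\left[1+{\rm erf}\frac{x}{2\sigma}\right]+\frac{\sigma}{\sqrt\pi}\,e^{-x^2/4\sigma^2}.
\]
For $R_1<\alpha<R_2$, Eq.~(\ref{explicit}) reads in ordinary units
\[
\varepsilon_*=\frac{\sigma\,\hbar^2\gamma\omega}{8\sqrt\pi\,(W_1^2+W_2^2)} .
\]
We insert the Cs$_2$ mass and values of the order found for Rydberg molecules \cite{sandor}: $R_1=1000$ Bohr, $R_2=1100$ Bohr, $\omega/2\pi=20$ MHz, $\gamma/2\pi=0.1$ MHz and $W_1/h=W_2/h=\sqrt2$ MHz. Then $\sigma=52$ Bohr and $\varepsilon_*=1.84$ Bohr. The target $\alpha=1050$ Bohr requires $\delta_1/2\pi=0.44$ MHz and $\delta_2/2\pi=1.80$ MHz, well below the level spacing. In this two-level model every core gives a real part within 1 Bohr of the target and $b<2$ Bohr.

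Smaller targets are best served by levels inside the van der Waals region. In the Condon approximation $r_j=\psi_1(R_j)/\psi_0(R_j)$. This ratio runs through all real values between consecutive zeros of $\psi_0$.

A change of isotope shifts the accumulated inner phase by an amount of order one. This is why Ref.~\cite{kvk} found very different scattering lengths for $^{133}$Cs, $^{135}$Cs and $^{137}$Cs. In our schemes that shift is only a change of core. The settings depend on the mass only through the outer solutions and the line parameters. Spin relaxation inside $R_0$ is likewise part of the core. It contributes at most $\varepsilon_*/4$ to $b$ in the first scheme, and nothing in the second. Relaxation outside $R_0$ enters through the open channels in Eq.~(\ref{estar}).

The results have limits. They concern two atoms at threshold, and we have not identified particular cesium lines. Light scattering by single atoms is not reduced. For a known elastic core with $a_{bg}$ close to the target, an ordinary resonance needs less light. Finally, each laser is assumed to drive only its own transition, which is appropriate for well separated electronic states. For nearby levels of one potential, stimulated Raman sidebands must be added as further channels. Inequality (\ref{cs}) still holds for any admissible $y$, but the $w_j$ then depend on the intensity ratios, and we do not claim optimality.

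In conclusion, light coupled to long-range levels can tune the scattering length to any prescribed value without knowledge of the inner potential. The guarantee holds for resonant and inelastic cores alike, with spontaneous emission included. Equation (\ref{estar}) gives the smallest disk attainable at each intensity, and the setting (\ref{setting}) attains it. With the setting (\ref{second}) the inner region is exactly empty, and the scattering length is determined by the lasers and the long-range potentials alone.

\begin{table}[h]
\caption{Optical tuning with one ground channel.}
\label{tab}
\begin{tabular}{|l|c|c|c|}
\hline
 & inner potential & scattering length & inner region\\
\hline
Ref.~\cite{kvk}, no decay & fitted & $-350\to300$ Bohr & population cut $\ge30$-fold\\
one line, $\alpha\neq r_1$ & needed & loss floor if $b_{bg}>0$ & populated\\
first scheme & arbitrary & $|a-\alpha|^2\le\varepsilon_*b$, optimal & $J\le\varepsilon_*/4$\\
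second scheme & arbitrary & any $a$ with $b>0$, exactly & empty\\
\hline
\end{tabular}
\end{table}

\end{document}
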